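\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Obstruction-flat spheres need not be conformally Einstein}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Einstein metrics have vanishing Fefferman--Graham obstruction tensor, and so are critical for the total $Q$-curvature. We prove that the converse fails on the spheres of dimension six and eight. Each carries infinitely many obstruction-flat conformal classes of positive Yamabe type that have no Einstein representative on any open set. Their tractor connections satisfy the conformal Yang--Mills condition, but are not Yang--Mills for any metric in the class. The proof joins two Ricci-flat manifolds along a conformal cylinder, and relies on the factorization of the linearized obstruction tensor in an Einstein scale.
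\end{abstract}

\maketitle

\section{Introduction}

One way to look for preferred conformal structures on a closed manifold $M$ of even dimension $n\geq4$ is to find critical points of the total $Q$-curvature
$$
c=[g]\longmapsto\int_M Q^g\,\mathrm{dVol}(g)\,.
$$
The gradient of this functional is a non-zero multiple of the \emph{Fefferman--Graham obstruction tensor} $\B$ \cite{FG,GH}. Its critical points therefore solve the conformally invariant system of order $n$
$$
\B_{ab}=0\,,
$$
and are called \emph{obstruction-flat}. Every Einstein metric is a solution.

When $n=4$, $\B$ is the Bach tensor, and half conformally flat metrics give a second supply of solutions. In higher dimensions, Gover and Leitner \cite{GL} showed that suitably scaled products of a positive and a negative Einstein manifold are obstruction-flat, and in general not conformally Einstein. That construction gives nothing on spheres. There the round class is a local extremum of the total $Q$-curvature \cite{MO,Mat}, and further critical points come from non-round Einstein metrics, such as those of B\"ohm \cite{Bohm98} on $S^6$ and $S^8$ and that of Foscolo and Haskins \cite{FH} on $S^6$. To our knowledge, all obstruction-flat metrics found so far on spheres of dimension at least six are conformally Einstein.

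Obstruction-flatness also has a gauge-theoretic meaning. In every even dimension there is a conformally invariant equation of order $n-2$ for connections, the \emph{conformal Yang--Mills condition}, which is the Yang--Mills equation when $n=4$.

\begin{theorem}[from \cite{BGKW}]\label{quoted}
The tractor connection of a conformal manifold of even dimension $n\geq4$ satisfies the conformal Yang--Mills condition if and only if $\B=0$.
\end{theorem}

\noindent The tractor connection of an Einstein metric satisfies the ordinary Yang--Mills equation as well. So there are two converses to consider on a sphere of even dimension $n\geq6$:
\begin{enumerate}[(i)]
\item\label{q1} Does every obstruction-flat conformal class contain an Einstein metric?
\item\label{q2} Failing that, does it contain a metric for which the tractor connection is Yang--Mills?
\end{enumerate}
These are counterparts of the question whether all Yang--Mills connections on $S^4$ are instantons, which Sibner, Sibner and Uhlenbeck \cite{SSU} answered negatively. Our main result shows that the answer to Question~(\ref{q1}) is no.

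\begin{theorem}\label{main}
Let $n\in\{6,8\}$ and write $n=p+q+1$ with $p,q\geq2$. Let $M$ be $S^n$ or $S^{p+1}\times S^q$. Then $M$ carries a sequence $c_m$ of smooth, $O(p+1)\times O(q+1)$-invariant, Riemannian conformal classes such that
\begin{enumerate}[(a)]
\item the obstruction tensor of $c_m$ vanishes;
\item no non-empty open subset of $(M,c_m)$ is conformally Einstein;
\item $c_m$ contains a metric of positive scalar curvature;
\item $\int_M|W|^{n/2}\,\mathrm{dVol}\to\infty$ as $m\to\infty$.
\end{enumerate}
In particular, infinitely many of the $c_m$ are pairwise inequivalent under diffeomorphisms.
\end{theorem}

The same examples settle Question~(\ref{q2}).

\begin{theorem}\label{YM}
For all large $m$, the tractor connection of $c_m$ satisfies the conformal Yang--Mills condition, but is not Yang--Mills with respect to any $g\in c_m$.
\end{theorem}

\noindent Our method does not reach dimensions $n\geq10$; see Remark~\ref{ten}.

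The construction starts from B\"ohm's complete Ricci-flat metrics on $\R^{p+1}\times S^q$ and $S^p\times\R^{q+1}$ \cite{Bohm99}. Both are asymptotic to the cone over $S^p\times S^q$, so conformally they have the same cylindrical end. In low dimensions they approach it in an oscillatory way. B\"ohm \cite{Bohm98} used this oscillation to produce his Einstein metrics, and we use it too. The new point is that each end has $\frac n2-1$ obstruction-flat deformations, whose growth rates \emph{and phases} can be computed exactly. This is because at a Ricci-flat metric the linearization of $\B$ is a power of the Lichnerowicz Laplacian. The phases show that the ends can be joined using, to leading order, only the fastest-growing deformation, and this is incompatible with an Einstein scale.

No explicit formula for $\B$ is needed beyond its leading term. The matching is in the spirit of Lin's method for orbits passing near an equilibrium \cite{Lin}. For a gluing of Einstein manifolds into critical points of other curvature functionals, see \cite{GV}. The reduction to an ordinary differential equation is made in Section~\ref{reduction}. The ends are studied in Section~\ref{caps} and joined in Section~\ref{gluing}.

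\subsection{House rules}

We write $W$, $P$, $C$ and $B$ for the Weyl, Schouten, Cotton and Bach tensors, $J$ for the trace of $P$, and $\Delta=\nabla^a\nabla_a$. A symmetric 2-tensor is \emph{TT} if it is trace-free and divergence-free. For a Ricci-flat metric the Lichnerowicz Laplacian is
$$
\cL h_{ab}:=\Delta h_{ab}+2R_{acbd}h^{cd}\,,
$$
with curvature signs such that $R_{abab}>0$ on spheres. It preserves TT tensors and obeys $\cL\nabla^2F=\nabla^2\Delta F$ for functions $F$.

Throughout, $n$, $p$ and $q$ are as in Theorem~\ref{main}, and
$$
N:=n-1\,,\qquad k:=\tfrac n2\,,\qquad\beta:=k-1\in\{2,3\}\,,\qquad\nu:=\sqrt{\beta(4-\beta)}>0\,.
$$
For $0\leq j\leq\beta$ we put
$$
\lambda_j:=2j-\beta\,,\qquad\kappa_j:=\lambda_j+i\nu\,.
$$
The polynomial
$$
D(\lambda):=\lambda^2+2\beta\lambda+4\beta
$$
has roots $\kappa_0,\bar\kappa_0$, and $D(\kappa_j)=4j(j+i\nu)$.

We denote by $g_1$ and $g_2$ the round metrics on $S^p$ and $S^q$ with Einstein constant $N-1$, and by $\rho$ the radius of $g_1$. \emph{Invariant} means invariant under $O(p+1)\times O(q+1)$. Dots and primes denote derivatives in $t$ and $\tau$, respectively. We write $f=\cO(e^{\gamma\tau})$ if $f$ and each of its $\tau$-derivatives is $O(e^{\gamma\tau})$ as $\tau\to+\infty$.

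We often use the following consequence of Gronwall's inequality. If $\mathsf M$ is a diagonalizable matrix whose eigenvalues have real part at most $\gamma$, and $\mathsf E$ is integrable on $[0,\infty)$, then the propagator of $Y'=(\mathsf M+\mathsf E)Y$ obeys
\begin{equation}\label{gronwall}
|\Phi(\tau,s)|\leq \mathrm{const}\cdot e^{\gamma(\tau-s)}\,,\qquad0\leq s\leq\tau\,.
\end{equation}

\section{Symmetry Reduction}\label{reduction}

We need the following facts from \cite{FG,GH}. The tensor $\B$ is a natural, polynomial expression in the curvature and its covariant derivatives. It is TT, obeys $\B[\Omega^2g]=\Omega^{2-n}\B[g]$, and vanishes for Einstein metrics. Suitably normalized,
\begin{equation}\label{leading}
\B_{ab}=\Delta^{k-2}\big(\Delta P_{ab}-\nabla_a\nabla_bJ\big)+\cdots\,,
\end{equation}
where the omitted terms involve at most $n-2$ derivatives of the metric. We also need the Ricci-flat case of Matsumoto's factorization, which is a local statement.

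\begin{theorem}[from \cite{Mat}]\label{factor}
If $g$ is Ricci-flat and $h$ is TT, then $\frac{d}{d\epsilon}\big|_{0}\,\B[g+\epsilon h]$ is a constant multiple of $\cL^kh$.
\end{theorem}

\noindent The reason is holographic. The metric $s^{-2}(ds^2+g)$ is Einstein, and on perturbations $s^{-2}h_s$ with $h_s$ TT its linearized Einstein equation is $\big(\partial_s^2-\frac{n-1}s\partial_s+\cL\big)h_s=0$. The coefficients of $h_s=\sum s^{2j}h_{(j)}$ then obey $2j(n-2j)h_{(j)}=\cL h_{(j-1)}$. The recursion is obstructed at $j=k$ by a multiple of $\cL^kh_{(0)}$.

\medskip

Now consider an invariant metric
\begin{equation}\label{warped}
g=dt^2+H_1(t)^2g_1+H_2(t)^2g_2\,,\qquad a_i:=\dot H_i/H_i\,,\qquad\theta:=pa_1+qa_2\,.
\end{equation}
An invariant symmetric tensor $h$ is described by its eigenvalues $\eta_0,\eta_1,\eta_2$ on $\partial_t$, $TS^p$ and $TS^q$. It is TT exactly when
\begin{equation}\label{TT}
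\eta_0+p\eta_1+q\eta_2=0\,,\qquad\dot\eta_0+pa_1(\eta_0-\eta_1)+qa_2(\eta_0-\eta_2)=0\,.
\end{equation}
A trace-free $h$ is determined by $\eta_2$ and $\chi:=\eta_0-\eta_1$, and in these variables the second equation reads
\begin{equation}\label{chi}
\dot\chi+\big((p+1)a_1+qa_2\big)\chi=\tfrac qp\,(\dot\eta_2+na_2\eta_2)\,.
\end{equation}
When $g$ is Ricci-flat, the eigenvalue of $\cL h$ on $TS^q$ is
\begin{equation}\label{Lich}
(\cL h)_2=\ddot\eta_2+\theta\dot\eta_2-2\dot a_2(\eta_0-\eta_2)-2pa_1a_2(\eta_1-\eta_2)\,.
\end{equation}
Indeed $(\Delta h)_2=\ddot\eta_2+\theta\dot\eta_2+2a_2^2(\eta_0-\eta_2)$. By Ricci-flatness the curvature term is $2K_{02}(\eta_0-\eta_2)+2pK_{12}(\eta_1-\eta_2)$, where the sectional curvatures are $K_{02}=-\dot a_2-a_2^2$ and $K_{12}=-a_1a_2$.

Setting $d\tau=dt/H_1$ and $\varphi=\log(H_2/H_1)$, the metric \eqref{warped} is conformal to
$$
g_\varphi:=d\tau^2+g_1+e^{2\varphi}g_2\,.
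$$
To first order, replacing $g$ by $g+2\epsilon h$ adds $\epsilon(\eta_2-\eta_1)$ to $\varphi$ and multiplies $d\tau$ by $1+\epsilon\chi$. The resulting variation of the function $\varphi(\tau)$ is
\begin{equation}\label{u}
u=\eta_2-\eta_1-\varphi'\int\chi\,d\tau\,.
\end{equation}

Let $\B_0,\B_1,\B_2$ be the eigenvalues of $\B[g_\varphi]$, and write
$$
z=(\varphi,\varphi',\dots,\varphi^{(n-1)})\in\R^n
$$
for the jet of $\varphi$.

\begin{lemma}\label{ode}
The equation $\B_2=0$ is an autonomous, real-analytic, first order system for $z$. The quantity $\cH:=e^{q\varphi}\B_0$ is a real-analytic function of $z$ and a first integral of this system. The metric $g_\varphi$ is obstruction-flat if and only if $z$ is a solution with $\cH=0$.
\end{lemma}

\begin{proof}
The $\B_i$ are polynomials in $e^{-2\varphi}$ and the derivatives of $\varphi$. The Schouten tensor has eigenvalue $-\frac{p}{(n-1)(n-2)}\varphi''$ on $TS^q$, up to terms of lower order. So \eqref{leading} gives
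$$
\B_2=-\tfrac p{(n-1)(n-2)}\,\varphi^{(n)}+(\text{a function of }z)\,.
$$
Since $\B$ is TT, Equation~\eqref{TT} shows that for every function $\varphi$
\begin{equation}\label{bianchi}
\cH'=qe^{q\varphi}\varphi'\,\B_2\,.
\end{equation}
The right hand side has order $n$, so $\cH$ has order at most $n-1$, and it is constant on solutions. Finally, $\B_0=\B_2=0$ forces $\B_1=0$.
\end{proof}

The solution $\varphi=0$ is the \emph{cylinder}. It is conformal to the Ricci-flat cone $H_1=H_2=t=e^\tau$.

\begin{lemma}\label{cylinder}
The linearization of the system at $z=0$ has the $n$ simple eigenvalues $\kappa_j,\bar\kappa_j$, $0\leq j\leq\beta$. Let $E_j\subset\R^n$ be the real plane belonging to $\kappa_j,\bar\kappa_j$. Then $d\cH(0)=0$, and the Hessian $\mathcal Q$ of $\cH$ at $0$ pairs $E_i$ and $E_j$ non-degenerately if $i+j=\beta$, and trivially otherwise.
\end{lemma}

\begin{proof}
On the cone, let $h_\lambda$ be the complex tensor with $\eta_0=0=p\eta_1+q\eta_2$ and $\eta_2=t^\lambda$, where $\lambda\notin\R$. It is TT. So $\cL h_\lambda$ is TT, with eigenvalues proportional to $t^{\lambda-2}$. By \eqref{TT}, the radial eigenvalue of an invariant TT tensor on the cone is a multiple of $t^{-n}$, and hence that of $\cL h_\lambda$ vanishes. Equation~\eqref{Lich} now gives
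$$
\cL h_\lambda=D(\lambda)\,h_{\lambda-2}\,.
$$
Thus $\cL^kh_\lambda=0$ when $\lambda$ is one of the $\kappa_j,\bar\kappa_j$. By Theorem~\ref{factor} and Equation~\eqref{u}, the corresponding $n$ functions $e^{\lambda\tau}$ solve the linearized equation. The linearization of $\B_2$ is therefore $\Pi(\partial_\tau)$, where $\Pi$ is a polynomial of degree $n$ with exactly these roots.

The right hand side of \eqref{bianchi} vanishes to second order at $\varphi=0$, so $d\cH(0)=0$. Polarizing its quadratic part shows that the value of $\mathcal Q$ on the jets at $\tau=0$ of $e^{\lambda\tau}$ and $e^{\mu\tau}$ is the polynomial
$$
q\,\frac{\lambda\Pi(\mu)+\mu\Pi(\lambda)}{\lambda+\mu}\,.
$$
For roots $\lambda,\mu$ of $\Pi$ this vanishes unless $\mu=-\lambda$. In that case it equals $q\lambda\,\frac{d\Pi}{d\mu}(-\lambda)\neq0$. It remains to note that $-\kappa_j=\bar\kappa_{\beta-j}$.
\end{proof}

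From now on we write $z=(z_0,\dots,z_\beta)\in\C^k$, using the real-linear coordinates defined by
$$
\varphi^{(l)}=\Re\sum_{j=0}^\beta\kappa_j^{\,l}z_j\,,\qquad0\leq l<n\,.
$$
Then $z_j$ is a coordinate on $E_j$, and the system becomes $z_j'=\kappa_jz_j+O(|z|^2)$. Reversing the direction of $\tau$ acts on jets by
\begin{equation}\label{reverse}
(\mathsf Rz)_j=\bar z_{\beta-j}\,.
\end{equation}

\section{Ricci-Flat Caps}\label{caps}

\begin{theorem}[from \cite{Bohm99}]
There is a complete, invariant, Ricci-flat metric $g_*$ on $X:=\R^{p+1}\times S^q$.
\end{theorem}

\noindent In this section $H_i$, $a_i$ and $\theta$ refer to $g_*$, with $t$ the distance from $\{0\}\times S^q$. Einstein metrics are real-analytic \cite[Chapter 5]{Besse}. So $H_1$ is odd and analytic with $\dot H_1(0)=1/\rho$, while $H_2$ is even, analytic and positive. Write $g_*=H_1^2g_{\varphi_*}$, and note that $\tau\to-\infty$ as $t\to0$. The following asymptotics go back to \cite{Bohm98}; we include the short proof.

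\begin{lemma}\label{spiral}
As $t\to\infty$ we have $\tau\to\infty$. For a suitable origin of $\tau$ there is $A\in\C\setminus\{0\}$ such that
$$
\varphi_*=\Re(Ae^{\kappa_0\tau})+\cO(e^{-2\beta\tau})\,,
$$
and each of $e^{-\tau}H_1$, $H_1a_1$, $H_1a_2$ and $-H_1^2\dot a_2$ equals $1+\cO(e^{-\beta\tau})$.
\end{lemma}

\begin{proof}
Ricci-flatness gives
$$
\dot a_i+\theta a_i=\frac{N-1}{H_i^2}\,,\qquad\theta^2-pa_1^2-qa_2^2=(N-1)\Big(\frac p{H_1^2}+\frac q{H_2^2}\Big)\,.
$$
Put $R=(H_1^pH_2^q)^{1/N}$, $ds=dt/R$ and $U(\varphi)=pe^{2q\varphi/N}+qe^{-2p\varphi/N}$. Then $\varphi=\varphi_*$ obeys
$$
\varphi_{ss}+(N-1)\dot R\,\varphi_s+\frac{N(N-1)}{2pq}\frac{dU}{d\varphi}=0\,,\qquad
\dot R^2=\frac{pq\,\varphi_s^2}{N^2(N-1)}+\frac UN\,.
$$
The function $U$ is proper and strictly convex, with minimum $U(0)=N$. Since $\dot R>0$ near $t=0$, we get $\dot R\geq1$ everywhere. The display is thus an analytic planar system for $(\varphi,\varphi_s)$, along which
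$$
(\dot R^2)_s=-2pqN^{-2}\dot R\,\varphi_s^2\leq0\,.
$$
So $\dot R$ is bounded for large $t$, and $s\to\infty$. By LaSalle's principle $(\varphi,\varphi_s)\to0$.

The time change $d\tau=e^{q\varphi/N}ds$ does not alter the linearization at the origin, which is $D(\partial_\tau)\varphi=0$. The origin is therefore a focus, and is analytically linearizable by Poincar\'e's theorem. As $\varphi_*\not\equiv0$, its expansion follows with $A\neq0$.

The quantities $H_1a_i$ and $-H_1^2\dot a_2$ are analytic functions of $(\varphi,\varphi_s)$ equal to $1$ at the origin. Finally, integrate $(\log H_1)'=H_1a_1$ and translate $\tau$.
\end{proof}

Near $t=0$ we use the variable $y\in\R^{p+1}$ with $|y|=\rho e^{\tau/\rho}$, for which
\begin{equation}\label{flatgauge}
e^{2\tau/\rho}g_\varphi=|dy|^2+e^{2\psi}g_2\,,\qquad\psi:=\varphi+\tau/\rho\,.
\end{equation}
For $g_*$, the ratio $|y|/t$ is a positive, even, analytic function of $t$. Hence $y$ is a smooth coordinate, and $\psi_*:=\varphi_*+\tau/\rho$ is a smooth radial function of $y$.

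We now determine the phases of the infinitesimal obstruction-flat deformations of $g_*$. They are governed by the numbers
\begin{equation}\label{b}
b_j:=\frac{\kappa_0}{D(\kappa_1)\cdots D(\kappa_j)}\,,\qquad b_0:=\kappa_0\,.
\end{equation}

\begin{lemma}\label{jacobi}
For $1\leq j\leq\beta$, the linearization of $\B_2=0$ at $\varphi_*$ has a solution $u_j$ that is a smooth radial function of $y\in\R^{p+1}$ and satisfies
$$
u_j=\Re(Ab_je^{\kappa_j\tau})+\cO(e^{(\lambda_j-7/4)\tau})\,.
$$
\end{lemma}

\begin{proof}
We construct invariant TT tensors $h^0,\dots,h^\beta$ on $X$, with eigenvalues even and analytic in $t$, such that $\cL h^0=0$, $\cL h^j=h^{j-1}$, and
\begin{equation}\label{induct}
\eta_0^j=\cO(e^{(\lambda_j-7/4)\tau})\,,\qquad
\eta_2^j=\tfrac pN\Re(Ab_je^{\kappa_j\tau})+\cO(e^{(\lambda_j-7/4)\tau})\,.
\end{equation}

\smallskip\noindent\emph{The first tensor.}
Let $F(t)$ be the smooth solution of $\Delta F=n$ with $F(0)=0$, so that
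$$
\dot F=n\,H_1^{-p}H_2^{-q}\int_0^tH_1^pH_2^q\,dt\,.
$$
Since $g_*$ is Ricci-flat, $h^0:=\nabla^2F-g_*$ is TT and $\cL h^0=0$. The function $w:=\dot F/H_1$ obeys $w'=n-(H_1\theta+H_1a_1)w$. So $w=1+\cO(e^{-\beta\tau})$ by Lemma~\ref{spiral}.

For $i=1,2$ we have $\eta^0_i=wH_1a_i-1$. Thus all eigenvalues of $h^0$ are $\cO(e^{-\beta\tau})$, and
$$
\eta_2^0-\eta_1^0=w\varphi_*'=\Re(A\kappa_0e^{\kappa_0\tau})+\cO(e^{-2\beta\tau})\,.
$$
Equation~\eqref{TT} gives $(\eta^0_0)'+n\eta^0_0=\cO(e^{-2\beta\tau})$. As $n>2\beta$, it follows that $\eta_0^0=\cO(e^{-2\beta\tau})$. Any trace-free invariant tensor has
\begin{equation}\label{shape}
p(\eta_2-\eta_1)=N\eta_2+\eta_0\,.
\end{equation}
Since $\beta\geq2$, this proves \eqref{induct} for $j=0$.

\smallskip\noindent\emph{Existence of $h^j$.}
Given $h^{j-1}$, consider \eqref{chi} together with $(\cL h)_2=\eta_2^{j-1}$. In terms of $V=(\eta_2,t\dot\eta_2,\chi)$ these take the form
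$$
t\dot V=\mathsf A(t^2)V+t^2f(t^2)\,,
$$
with $\mathsf A$ and $f$ analytic. The eigenvalues of $\mathsf A(0)$ are $0$, $1-p$ and $-1-p$. None is positive, so there is a formal solution in powers of $t^2$ with $V(0)=0$. It converges because the singular point is regular \cite[Chapter 4]{CL}, and it extends to all $t>0$ by linearity.

As $\chi$ is divisible by $t^2$, this solution defines a smooth TT tensor $h^j$ on $X$. The smooth TT tensor $\cL h^j-h^{j-1}$ has $\eta_2=0$. For such a tensor, \eqref{chi} says that $H_1^{p+1}H_2^q\chi$ is constant, and the constant is zero because $H_1(0)=0$. Hence $\cL h^j=h^{j-1}$.

\smallskip\noindent\emph{Asymptotics of $h^j$.}
By \eqref{TT}, \eqref{Lich} and Lemma~\ref{spiral}, the vector $Y=(\eta_0,\eta_2,\eta_2')$ of $h^j$ solves a linear system whose coefficients differ by $\cO(e^{-\beta\tau})$ from those of
$$
\eta_0'+n\eta_0=0\,,\qquad D(\partial_\tau)\eta_2+4\eta_0=H_1^2\,\eta_2^{j-1}\,.
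$$
The limiting matrix has the distinct eigenvalues $-n,\kappa_0,\bar\kappa_0$, so \eqref{gronwall} holds with $\gamma=-\beta$. By induction,
$$
H_1^2\,\eta_2^{j-1}=\tfrac pN\Re(Ab_{j-1}e^{\kappa_j\tau})+\cO(e^{(\lambda_j-7/4)\tau})\,.
$$
Subtract from $Y$ the leading terms proposed in \eqref{induct}. Since $D(\kappa_j)b_j=b_{j-1}$, the difference solves the same system with a source that is $\cO(e^{(\lambda_j-7/4)\tau})$. For $j\geq1$ we have $\lambda_j-\frac74>-\beta$, so Duhamel's formula gives the difference the same bound. Its derivatives are estimated by differentiating the system. This proves \eqref{induct}.

\smallskip\noindent\emph{Conclusion.}
For $j\leq\beta$ we have $\cL^kh^j=0$. By Theorem~\ref{factor}, the function $u_j$ obtained from $h^j$ by \eqref{u} solves the linearized equation. We take the primitive in \eqref{u} to be $\int_0^t\chi H_1^{-1}dt$. Both it and $\varphi_*'=H_1(a_2-a_1)$ are even and analytic in $t$, so $u_j$ is smooth in $y$.

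The last term of \eqref{u} and its derivatives are $O\big(e^{-\beta\tau}(1+\tau+e^{\lambda_j\tau})\big)$, which is within the stated error for $j\geq1$. The expansion now follows from \eqref{induct} and \eqref{shape}.
\end{proof}

These infinitesimal deformations are integrable.

\begin{lemma}\label{family}
For small $x\in\R^\beta$ there are functions $\varphi_x$ on $\{\tau\leq0\}$ for which \eqref{flatgauge} is a smooth obstruction-flat metric on $\{|y|\leq\rho\}\times S^q$, and
$$
\psi_x=\psi_*+\sum_{j=1}^\beta x_ju_j+O(|x|^2)\quad\text{in }C^n(\{|y|\leq\rho\})\,.
$$
They depend smoothly on $x$.
\end{lemma}

\begin{proof}
For a function $\psi(y)$, let $\mathcal E(\psi)$ be the eigenvalue on $TS^q$ of the obstruction tensor of $|dy|^2+e^{2\psi}g_2$. As in Lemma~\ref{ode}, $\mathcal E(\psi)$ is a non-zero constant times $\Delta_y^k\psi$, plus a polynomial in $e^{-2\psi}$ and derivatives of order less than $n$. So $\mathcal E$ is a smooth map $C^{n,\alpha}\to C^{0,\alpha}$ between spaces of radial functions on a ball.

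On a sufficiently small ball, its derivative at $\psi_*$ has a bounded right inverse $G$. Indeed, after rescaling to the unit ball and multiplying by a constant, it is a small perturbation of $\Delta_y^k$. The latter is inverted on the right by iterating the Dirichlet Green operator. The $u_j$ lie in the kernel of the derivative. So the implicit function theorem solves
$$
\mathcal E\Big(\psi_*+\sum x_ju_j+Gf\Big)=0
$$
with $f$ smooth in $x$ and $f=O(|x|^2)$. By elliptic regularity, the solution $\psi_x$ is smooth in the interior.

Its obstruction tensor is a smooth invariant TT tensor with $\eta_2=0$. It vanishes by \eqref{chi}, as in the previous proof. In particular $\cH=0$. For small $x$, Lemma~\ref{ode} continues the solution as an obstruction-flat metric up to $\tau=0$. The expansion persists by smooth dependence on initial data.
\end{proof}

Next we follow these solutions far along the cylinder. Given $T>0$ and $\xi\in\R^\beta$, choose the parameters
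\begin{equation}\label{scaling}
x_j=\xi_j\,e^{-(2j+3/2)T}\quad(0<j<\beta)\,,\qquad x_\beta=\xi_\beta\,e^{-2\beta T}\,.
\end{equation}

\begin{theorem}\label{long}
Let $\xi$ range over a bounded set. For large $T$, the solution $\varphi_x$ extends to $\tau\leq T$. Its jet differs from that of $\varphi_*$ by $O(e^{-\beta T})$ on $[0,T]$. Moreover, uniformly in $\xi$ as $T\to\infty$,
\begin{align*}
z_0(T)&=e^{-\beta T}\big(Ae^{i\nu T}+o(1)\big)\,,\\
z_j(T)&=e^{-(\beta+3/2)T}\big(\xi_jb_jAe^{i\nu T}+o(1)\big)\,,\qquad0<j<\beta\,,\\
z_\beta(T)&=e^{-\beta T}\big(\xi_\beta b_\beta Ae^{i\nu T}+o(1)\big)\,.
\end{align*}
\end{theorem}

\begin{proof}
Let $z_*$ and $U_j$ be the jets of $\varphi_*$ and $u_j$, and put
$$
r:=z-z_*-\sum x_jU_j\,,\qquad\omega(\tau):=e^{-7T/2}+e^{\beta(\tau-2T)}\,.
$$
Below, $K$ denotes constants independent of $T$ and $\xi$. By \eqref{scaling} and Lemma~\ref{family}, $|r(0)|\leq Ke^{-7T}$. Since $|U_j|\leq Ke^{\lambda_j\tau}$ and $\beta\in\{2,3\}$, we also have $|\sum x_jU_j|\leq K\omega$ on $[0,T]$.

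As long as $|r|\leq\omega$, Taylor expansion about the bounded orbit $z_*$ gives
\begin{equation}\label{rem}
r'=\big(\operatorname{diag}(\kappa_j)+\mathsf E\big)r+S\,,
\end{equation}
where $\mathsf E$ is real-linear and
$$
|\mathsf E|\leq Ke^{-\beta\tau}\,,\qquad|S|\leq K\big(e^{-7T}+e^{2\beta(\tau-2T)}\big)\,.
$$
Duhamel's formula and \eqref{gronwall} with $\gamma=\beta$ yield
$$
|r(\tau)|\leq K\big(e^{\beta\tau-7T}+e^{2\beta(\tau-2T)}\big)\leq Ke^{-T}e^{\beta(\tau-2T)}\,,
$$
where we used $2\beta\leq6$. For large $T$ this improves the assumption $|r|\leq\omega$. Hence the solution exists on $[0,T]$, where $|z-z_*|\leq K\omega\leq Ke^{-\beta T}$, and
$$
|r(T)|\leq Ke^{-(\beta+1)T}\,.
$$

The components $\hat r=(r_0,\dots,r_{\beta-1})$ obey a better bound. By the estimate just proved, $\mathsf Er$ is bounded in the same way as $S$. Treat both as sources in \eqref{rem}. The eigenvalues acting on $\hat r$ have real part at most $\beta-2\geq0$, so
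$$
|\hat r(T)|\leq K\big(Te^{(\beta-9)T}+e^{-2\beta T}\big)\leq Ke^{-(\beta+2)T}\,.
$$

Finally, the leading terms of $z_*(T)$ and $x_jU_j(T)$ given by Lemmas~\ref{spiral} and~\ref{jacobi} are those in the statement. Their error terms are all $O(e^{-(\beta+7/4)T})$.
\end{proof}

\section{Gluing}\label{gluing}

We use two caps, and mark the quantities belonging to the second with a tilde. For $M=S^{p+1}\times S^q$ the second cap is another copy of $X$. For $M=S^n$ it is the cap obtained by exchanging the roles of $S^p$ and $S^q$, which does not change $\kappa_j$ or $b_j$. In both cases $M$ is the union of $\{\tau\leq T\}$ and $\{\tilde\tau\leq T\}$, glued by the identity map of $S^p\times S^q$.

We must express the second cap in the variables of the first. In the product case $\varphi=\tilde\varphi$ and $d\tau=-d\tilde\tau$. In the sphere case, $d\tilde\tau^2+g_2+e^{2\tilde\varphi}g_1$ is conformal to $g_\varphi$ with
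$$
\varphi=-\tilde\varphi\,,\qquad d\tau=-e^{-\tilde\varphi}d\tilde\tau\,.
$$
Either way, jets transform by a smooth map
\begin{equation}\label{S}
\mathsf S(\tilde z)=\pm\mathsf R\tilde z+O(|\tilde z|^2)\,.
\end{equation}
We absorb the sign into the constant $\tilde A$.

\begin{theorem}\label{match}
There are $T_m\to\infty$ and bounded sequences $\xi^m,\tilde\xi^m\in\R^\beta$ for which the solutions of Theorem~\ref{long} satisfy $z(T_m)=\mathsf S(\tilde z(T_m))$. Moreover
\begin{equation}\label{Z}
e^{\beta T_m}z(T_m)\longrightarrow Z=(Z_0,0,\dots,0,Z_\beta)\,,\qquad Z_0\neq0\neq Z_\beta\,.
\end{equation}
\end{theorem}

\begin{proof}
Put $T=(\vartheta+2\pi m)/\nu$ with $\vartheta$ in a bounded interval, and write $a=Ae^{i\vartheta}$ and $\tilde a=\tilde Ae^{i\vartheta}$. Consider the mismatch
$$
z(T)-\mathsf S(\tilde z(T))\,.
$$
Multiply its components $0$ and $\beta$ by $e^{\beta T}$, and the others by $e^{(\beta+3/2)T}$. Call the results $G^m_0,\dots,G^m_\beta$. They are continuous functions of $(\vartheta,\xi,\tilde\xi)\in\R^{2\beta+1}$.

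The quadratic term in \eqref{S} is $O(e^{-2\beta T})$, and $2\beta>\beta+\frac32$. So Theorem~\ref{long} and Equation~\eqref{reverse} show that, as $m\to\infty$, the $G_j^m$ converge locally uniformly to
\begin{align*}
G_0&=a-\tilde\xi_\beta\,\overline{\tilde ab_\beta}\,,\\
G_j&=\xi_j\,ab_j-\tilde\xi_{\beta-j}\,\overline{\tilde ab_{\beta-j}}\,,\qquad0<j<\beta\,,\\
G_\beta&=\xi_\beta\,ab_\beta-\overline{\tilde a}\,.
\end{align*}
Choose $\vartheta_0$ so that $\mu:=A\tilde Ab_\beta e^{2i\vartheta_0}$ is real and positive. All the $G_j$ then vanish at the point $o$ given by
$$
\vartheta=\vartheta_0\,,\quad\xi_\beta=|\tilde A|^2/\mu\,,\quad\tilde\xi_\beta=|A|^2/\mu\,,\quad\xi_j=\tilde\xi_j=0\quad(0<j<\beta)\,.
$$
Let $Z_0$ and $Z_\beta$ be the values of $a$ and $\overline{\tilde a}$ at $o$.

\smallskip
There is one more real equation than there are unknowns, so we set one aside. By Lemma~\ref{cylinder}, $\mathcal Q(Z,\cdot)$ is a non-zero functional on $E_0\cong\C$. Choose $e_0\in E_0$ with $\mathcal Q(Z,e_0)\neq0$ and $e_0\notin\R Z_0$. Let $\ell:\C\to\R$ be a real-linear map with kernel $\R e_0$. We claim that
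$$
G:=(\ell\circ G_0,G_1,\dots,G_\beta):\R^{2\beta+1}\to\R^{2\beta+1}
$$
has invertible derivative at $o$. That derivative is block triangular, and we check its diagonal blocks.

First, $\tilde aG_\beta=\xi_\beta\mu e^{2i(\vartheta-\vartheta_0)}-|\tilde A|^2$, so $G_\beta$ is non-degenerate in $(\vartheta,\xi_\beta)$.

Second, for $0<j<\beta$, the derivative of $G_j$ in $(\xi_j,\tilde\xi_{\beta-j})$ is invertible if and only if $a\tilde a\,b_jb_{\beta-j}=\mu\,b_jb_{\beta-j}/b_\beta$ is not real. As $\beta\leq3$, we have $\{j,\beta-j\}=\{1,\beta-1\}$. By \eqref{b},
\begin{equation}\label{phase}
\frac{b_1b_{\beta-1}}{b_\beta}=\kappa_0\,\frac{D(\kappa_\beta)}{D(\kappa_1)}
=\frac{\beta(-\beta+i\nu)(\beta+i\nu)}{1+i\nu}=-\frac{4\beta^2}{1+i\nu}\notin\R\,.
\end{equation}

Third, the derivative of $\ell\circ G_0$ in $\tilde\xi_\beta$ is $-\ell(Z_0)/\tilde\xi_\beta\neq0$. This proves the claim.

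By stability of the Brouwer degree, for large $m$ the map $(\ell\circ G^m_0,G_1^m,\dots,G^m_\beta)$ has a zero $o_m$, with $o_m\to o$. This defines $T_m$, $\xi^m$ and $\tilde\xi^m$. Write $z=z(T_m)$ and $z^\dagger=\mathsf S(\tilde z(T_m))$. Then $e^{\beta T_m}z$ and $e^{\beta T_m}z^\dagger$ both tend to $Z$, and
$$
z-z^\dagger=\delta_me_0\quad\text{for some }\delta_m\in\R\,.
$$

\smallskip
The first integral supplies the remaining equation. Both $z$ and $z^\dagger$ are jets of obstruction-flat metrics, so $\cH$ vanishes at both. Since $d\cH(0)=0$, the mean value theorem gives
$$
0=\cH(z)-\cH(z^\dagger)=\delta_m\,e^{-\beta T_m}\big(\mathcal Q(Z,e_0)+o(1)\big)\,.
$$
Hence $\delta_m=0$ for large $m$.
\end{proof}

We now have all the ingredients for the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
We discard finitely many $m$ whenever convenient.

\smallskip\noindent(a) By Theorem~\ref{match}, the two caps give solutions of the system in Lemma~\ref{ode} with the same jet along the common orbit. By uniqueness they fit together into one real-analytic solution $\varphi_m$. With Lemma~\ref{family}, this gives a smooth, invariant, obstruction-flat conformal class $c_m$ on $M$.

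For later use, \eqref{Z} and continuous dependence on initial data imply that
\begin{equation}\label{profile}
e^{\beta T_m}\varphi_m(T_m+s)\longrightarrow\phi(s):=\phi_-(s)+\phi_+(s)
\end{equation}
smoothly on $|s|\leq1$, where $\phi_-=\Re(Z_0e^{\kappa_0s})$ and $\phi_+=\Re(Z_\beta e^{\kappa_\beta s})$. We call the region $|\tau-T_m|\leq1$ the \emph{waist}.

\smallskip\noindent(b) The metric $\sigma^{-2}g$ is Einstein exactly when
\begin{equation}\label{AE}
\nabla_a\nabla_b\sigma+P_{ab}\,\sigma\ \text{ is pure trace.}
\end{equation}
Solutions of \eqref{AE}, with zeros allowed, correspond bijectively to parallel sections of the tractor bundle \cite{BEG}. These are annihilated by the tractor curvature, which gives
\begin{equation}\label{Cspace}
\sigma\,C_{abc}+W_{abcd}\nabla^d\sigma=0\,,
\end{equation}
where $C_{abc}=\nabla_aP_{bc}-\nabla_bP_{ac}$.

Suppose that, for infinitely many $m$, some non-empty open subset of $(M,c_m)$ is conformally Einstein. The union $M_0$ of the principal orbits is dense and simply connected, and $g_{\varphi_m}$ is real-analytic on it. A local parallel section of an analytic connection on a simply connected manifold extends globally \cite[Chapter II, \S10]{KN}. So we obtain a solution $\sigma_m$ of \eqref{AE} on $M_0$ that does not vanish identically on any open set.

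The Weyl tensor of $g_\varphi$ is diagonal on 2-forms. Write $W_{01}$, $W_{02}$ and $W_{12}$ for its values on mixed planes, and $P_0,P_1,P_2$ for the eigenvalues of $P$. On the cylinder,
$$
-P_0=P_1=P_2=\tfrac12\,,\qquad W_{12}=-1\,.
$$
So $W_{12}\neq0$ on the waist. Let $v_1\in TS^p$ and $v_2\in TS^q$ be unit vectors, and evaluate \eqref{Cspace} on $(v_1,v_2,v_2)$ and on $(v_2,v_1,v_1)$. The Cotton terms vanish by reflection symmetry, so $d\sigma_m(v_1)=d\sigma_m(v_2)=0$. Thus $\sigma_m$ depends only on $\tau$ on the waist, where \eqref{AE} becomes
\begin{equation}\label{AEode}
\sigma_m''=(P_1-P_0)\,\sigma_m\,,\qquad\varphi_m'\sigma_m'=(P_1-P_2)\,\sigma_m\,.
\end{equation}
The Ricci eigenvalues of $g_\varphi$ on $TS^p$ and $TS^q$ are $2\beta$ and $2\beta e^{-2\varphi}-\varphi''-q(\varphi')^2$. Hence
\begin{equation}\label{P12}
P_1-P_2=\tfrac1{2\beta}(\varphi''+4\beta\varphi)+O(|z|^2)\,.
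\end{equation}

Normalize so that $\sigma_m(T_m)^2+\sigma_m'(T_m)^2=1$. By the first equation in \eqref{AEode}, a subsequence of $\sigma_m(T_m+s)$ converges in $C^2$ to
$$
\sigma=\alpha_+e^s+\alpha_-e^{-s}\not\equiv0\,.
$$
Multiply the second equation by $e^{\beta T_m}$ and pass to the limit using \eqref{profile}. The result is $2\beta\phi'\sigma'=(\phi''+4\beta\phi)\sigma$, that is,
$$
\alpha_+e^sD(-\partial_s)\phi+\alpha_-e^{-s}D(\partial_s)\phi=0\,.
$$
Since $D(\partial_s)\phi_-=0=D(-\partial_s)\phi_+$, this reduces to
$$
\alpha_+\Re\big(Z_0D(-\kappa_0)\,e^{(1-\beta+i\nu)s}\big)+\alpha_-\Re\big(Z_\beta D(\kappa_\beta)\,e^{(\beta-1+i\nu)s}\big)=0\,.
$$
Both complex coefficients are non-zero, and $1-\beta\neq\beta-1$. So $\alpha_+=\alpha_-=0$, a contradiction.

\smallskip\noindent(c) Let $F$ be the function from the proof of Lemma~\ref{jacobi}. From $F'=H_1^2w$ we see that $2F/H_1^2\to1$, with $\tau$-derivatives tending to zero, and that $\dot F^2/F\to2$. For a constant $K>0$,
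$$
\Delta(K+F)^{-\beta/2}=-\tfrac\beta2(K+F)^{-\beta/2-2}\Big[n(K+F)-\big(\tfrac\beta2+1\big)\dot F^2\Big]\,.
$$
As $\beta+2<n$, this is negative on all of $X$ when $K$ is large. So
$$
(2K+2F)^{-1}g_*=:e^{2\zeta(\tau)}g_{\varphi_*}
$$
has positive scalar curvature. Since $\zeta\to0$ with its derivatives, this metric is asymptotic to the cylinder. Its scalar curvature therefore has a positive lower bound.

By Lemma~\ref{family} and Theorem~\ref{long}, the smooth metric $e^{2\zeta}g_{\varphi_m}$ on $\{\tau\leq T_m\}$ differs from it by $o(1)$ in $C^2$. The same construction applies to the second cap. On the waist, both resulting metrics are $g_{\varphi_m}$ times factors that tend to $1$ in $C^2$. Interpolating between these factors gives a metric of positive scalar curvature in $c_m$.

\smallskip\noindent(d) The integrand is conformally invariant. By Lemma~\ref{spiral} and Theorem~\ref{long}, there is a fixed $\tau_1$ such that $|W_{12}|\geq\frac12$ and $|\varphi_m|\leq1$ on $[\tau_1,T_m]$. So the integral is at least a positive constant times $T_m-\tau_1$.
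\end{proof}

\begin{proof}[Proof of Theorem~\ref{YM}]
The first assertion follows from Theorems~\ref{quoted} and~\ref{main}.

For the second, recall that when $n\neq4$ the tractor connection is Yang--Mills with respect to $\hat g$ if and only if the Cotton and Bach tensors of $\hat g$ both vanish \cite{GSS,BGKW}. Suppose $\hat g\in c_m$ is such a metric, and write $\hat g=\sigma^{-2}g_{\varphi_m}$ on the waist. Vanishing of its Cotton tensor is Equation~\eqref{Cspace}. So, as above, $\sigma$ depends only on $\tau$ there, and the Schouten tensor of $\hat g$ is invariant. Let $\hat P_0,\hat P_1,\hat P_2$ be its eigenvalues.

The Bach tensor of $\hat g$ reduces to the contraction of its Schouten and Weyl tensors. Because $W$ is trace-free, the vanishing of its eigenvalues on $\partial_\tau$ and $TS^p$ says that
$$
W_{01}(\hat P_1-\hat P_2)=0\,,\qquad W_{01}(\hat P_0-\hat P_1)+qW_{12}(\hat P_2-\hat P_1)=0\,.
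$$
So $\hat g$ is Einstein wherever $W_{01}\neq0$. By Theorem~\ref{main}(b), $W_{01}$ must vanish on the whole waist, and then so does $W_{02}=-\frac pqW_{01}$. But \eqref{P12} gives
$$
W_{01}-W_{02}=\big(1-\tfrac1{2\beta}\big)\varphi''-2\varphi+O(|z|^2)\,.
$$
The linear operator here has real characteristic roots, so it does not annihilate the limit $\phi$ in \eqref{profile}. For large $m$ this is a contradiction.
\end{proof}

\subsection{Examples}

\begin{example}
For $n=6$ we have $\beta=\nu=2$, and the exponents at the cylinder are $-2\pm2i$, $\pm2i$ and $2\pm2i$. The ratio \eqref{phase} is $-16/(1+2i)$. We obtain $O(3)\times O(4)$-invariant sequences on $S^6$, $S^3\times S^3$ and $S^4\times S^2$.
\end{example}

\begin{example}
For $n=8$ we have $\beta=3$ and $\nu=\sqrt3$, and the exponents are $\pm3\pm i\sqrt3$ and $\pm1\pm i\sqrt3$. We obtain an $O(3)\times O(6)$-invariant sequence and an $O(4)\times O(5)$-invariant sequence on $S^8$, as well as sequences on $S^6\times S^2$, $S^5\times S^3$ and $S^4\times S^4$.
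\end{example}

\begin{remark}\label{ten}
For $n\geq10$ we have $\beta\geq4$, so the roots of $D$ are real. The caps then approach the cylinder without oscillating, and there is no phase $\vartheta$ to adjust. We do not know the answers to Questions~(\ref{q1}) and~(\ref{q2}) in those dimensions.
\end{remark}

\end{document}
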